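\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CAT}{\ensuremath{\operatorname{CAT}(0)}}
\newcommand{\FV}{\operatorname{FV}}
\newcommand{\Dehn}{\operatorname{Dehn}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}

\title[Filling exponents of sublevel sets]{Filling exponents of optimal order for sublevel sets in \CAT{} cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dehn functions, cube complexes, Morse theory, expanders, R\"over--Nekrashevych groups}

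\begin{document}

\begin{abstract}
Weis proved that high sublevel sets in a \CAT{} cube complex have polynomial homological filling functions if the descending links are dense and, at height $m$, overlap up to a proportion $\delta/m$. We remove the density hypothesis and prove the bound $n^{(1+\delta)k/(k-1)}$ in degree $k$, which for $k=2$ also holds for the Dehn function. We construct examples showing that this exponent is optimal up to an absolute constant factor and that the rate $1/m$ cannot be relaxed. Our method also gives polynomial Dehn functions in all dimensions for the R\"over--Nekrashevych group of every contracting self-similar group.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Dehn function} $\Dehn_Z$ of a simply connected complex $Z$ bounds the area needed to contract a loop in terms of its length. If $Z$ is $(k-1)$-connected, the \emph{homological filling function} $\FV^k_Z$ does the same for fillings of integral $(k-1)$-cycles by $k$-chains. In Euclidean space of dimension at least $k$, it grows like $n^{k/(k-1)}$.

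Many groups, among them Thompson's groups $F$, $T$ and $V$, act properly and cocompactly on the sublevel sets $X_{\le a}$ of a discrete Morse function on a \CAT{} cube complex $X$. Their filling functions are those of $X_{\le a}$ for large $a$. Fillings in $X$ obey Euclidean bounds, so the problem is to determine the cost of moving a filling down into $X_{\le a}$.

Weis~\cite{W} recently gave a general criterion for this cost to be polynomial. One selects a finite set of descending edges at each high vertex and imposes two conditions. \emph{Strong uniform density} asks that each descending edge span a square with most selected edges. The \emph{large overlap condition} asks that the selections at adjacent vertices near height $m$, viewed as sets of hyperplanes, differ in a proportion at most $\delta/m$. The main theorem of~\cite{W} states that $\FV^k_{X_{\le a}}$ is then polynomial for large $a$. Its proof gives the exponent $(1+\delta_k)k/(k-1)$, where $\delta_k>k(2k+1)\,k!\,\delta$, and a remark there indicates how to lower this to $(k+\delta_k)/(k-1)$. The ordinary Dehn function is not covered.

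We determine the best possible exponent up to an absolute constant factor. We say that $X$ has \emph{overlap rate} $(\eta_m)$ if the overlap inequality holds with $\eta_m$ in place of $\delta/m$ (Definition~\ref{def:overlap}). No density assumption is included.

\begin{thmalpha}\label{thm:upper}
Let $X$ be a \CAT{} cube complex with a discrete Morse function and overlap rate $(\eta_m)$ above height $a_0$. Let $k\ge2$ and $a\ge a_0$, and suppose that $\eta_m\le 1/(4k+2)$ for all $m>a$. Then $X_{\le a}$ is $(k-1)$-connected, and
\[
\FV^k_{X_{\le a}}(n)\le C R^k\exp\Bigl(\sum_{a<m\le a+CR}\bigl(k\eta_m+k(4k+2)\eta_m^2\bigr)\Bigr),
\qquad R=n^{1/(k-1)},
\]
where $C$ depends only on $k$. For $k=2$, the same bound holds for $\Dehn_{X_{\le a}}$.

In particular, if $\eta_m=\delta/m$ and $a\ge\max\{a_0,(4k+2)\delta\}$, then
\[
\FV^k_{X_{\le a}}(n)\preccurlyeq n^{(1+\delta)k/(k-1)}
\qquad\text{and}\qquad
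\Dehn_{X_{\le a}}(n)\preccurlyeq n^{2+2\delta}.
\]
\end{thmalpha}

The exponent is thus bounded independently of $k$. One might hope that Weis's hypotheses even force Euclidean bounds. That would give the upper bounds in Zaremsky's question on whether $F$, $T$ and $V$ have Euclidean higher Dehn functions (see~\cite[Section~1]{W}). Our second result shows that they do not.

\begin{thmalpha}\label{thm:lower}
There are absolute constants $\delta_0,c>0$ with the following property. Let $(\eta_m)_{m\ge1}$ be a non-increasing positive sequence tending to zero, such that $m\eta_m$ is non-decreasing and eventually at least $\delta_0$. Then there is a locally finite \CAT{} cube complex $X$ with a discrete Morse function, strong uniform density and overlap rate $(\eta_m)$, such that
\[
\FV^k_{X_{\le a}}(n)\succcurlyeq\exp\Bigl(ck\sum_{m\le n^{1/(k-1)}}\eta_m\Bigr)
\]
for every $k\ge2$ and all sufficiently large $a$.

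In particular, for $\eta_m=\delta/m$ with $\delta\ge\delta_0$, one has $\FV^k_{X_{\le a}}(n)\succcurlyeq n^{c\delta k/(k-1)}$. If $m\eta_m\to\infty$, however slowly, then $\FV^k_{X_{\le a}}$ is not polynomial.
\end{thmalpha}

For $\delta\ge\delta_0$, the optimal exponent in Weis's theorem therefore lies between $c\delta$ and $1+\delta$ times the Euclidean one. We do not determine its exact value, and we do not settle Zaremsky's question. For Thompson's group $V$, Theorem~\ref{thm:upper} gives $\FV^k_V(n)\preccurlyeq n^{7k/(k-1)}$; see Corollary~\ref{cor:HT} for all Higman--Thompson groups.

Weis also proves that the R\"over--Nekrashevych group $V_d(G)$ has polynomial homological filling functions when the self-similar group $G$ is finite. For infinite $G$, the action on the cube complex is not proper. Our pushing argument also works for non-cubical complexes, and this lets us treat all contracting groups.

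\begin{thmalpha}\label{thm:RN}
Let $d\ge2$ and let $G$ be a contracting self-similar group of automorphisms of the rooted $d$-ary tree. Then $V_d(G)$ is of type $\mathrm F_\infty$, its Dehn function is polynomial, and $\FV^k_{V_d(G)}$ is polynomial for every $k\ge2$.
\end{thmalpha}

This applies to R\"over's simple group, for which $G$ is the Grigorchuk group. By the comparison recalled in~\cite[Section~1]{W}, the higher homotopical Dehn functions are polynomial as well. Some hypothesis on $G$ is necessary, as Zaremsky~\cite{Z} found examples with at least exponential Dehn function.

The finiteness statement in Theorem~\ref{thm:RN} is a by-product of the filling bounds. Nekrashevych~\cite{N2} proved finite presentability and raised the question of type $\mathrm F_\infty$. It was answered for R\"over's group in~\cite{BM}, and for further classes in~\cite{SZ,BHM}. Skipper and Zaremsky also mention unpublished work of Bartholdi and Geoghegan on the general case; see the discussion before~\cite[Question~5.6]{SZ}.

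\subsection*{Strategy of proof}
From~\cite{W} we take the overlap condition and the idea of averaging over descending hyperplanes. We give cubes of height $m$ a weight of order $m^{k\delta}$ and consider a filling of least total weight. Every hyperplane defines a deformation, which slides part of the filling across it. If the filling leaves $X_{\le a}$, the changes in weight have negative sum, contradicting minimality. This is a discrete version of the first variation argument for minimal surfaces. A cube that cannot cross a given hyperplane stays where it is, so no contractions of descending links are needed.

The examples in Theorem~\ref{thm:lower} are products of state complexes of layered expander networks. They are inspired by time-space trade-offs in pebble games, as studied by Paul and Tarjan~\cite{PT}: height plays the role of space, and path length that of time. For Theorem~\ref{thm:RN}, we replace the vertices of the Stein--Farley complex by products of Rips complexes of $G$.

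\subsection*{Structure}
Section~\ref{sec:prelim} contains definitions and estimates for ambient fillings. Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in Sections~\ref{sec:pushing} and~\ref{sec:examples}. Sections~\ref{sec:HT} and~\ref{sec:RN} contain the applications to groups.

\section{Preliminaries}\label{sec:prelim}

All complexes are regular CW complexes whose cells are convex polytopes. Chains are integral and cellular, and $\norm{\cdot}$ is the $\ell^1$-norm. A \emph{facet} is a face of codimension one.

\subsection{Filling functions}

\begin{defn}
A \emph{filling} of a cycle $z$ is a chain $b$ with $\partial b=z$. We let $\FV^k_Z(n)$ be the supremum, over $(k-1)$-cycles in $Z$ of norm at most $n$, of the least norm of a filling.

A \emph{null-homotopy} of a closed edge path expresses it, up to free reduction, as a product of conjugates of boundaries of $2$-cells. Its \emph{area} is the number of factors. We let $\Dehn_Z(n)$ be the supremum of the least areas for closed paths of length at most $n$.
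\end{defn}

We write $f\preccurlyeq g$ if $f(n)\le Cg(Cn+C)+Cn+C$ for some $C$, and $f\approx g$ if also $g\preccurlyeq f$. \emph{Polynomial} means bounded above by a polynomial. Suppose that a group $\Gamma$ acts properly and cocompactly on a $(k-1)$-connected complex $Z$, with $k\ge2$. Then $\Gamma$ is of type $\mathrm F_k$~\cite{Br}, and $\FV^k_\Gamma\approx\FV^k_Z$~\cite[Lemma~1]{Y}. Classically, one also has $\Dehn_\Gamma\approx\Dehn_Z$.

\subsection{Morse functions and overlap}

Let $h$ be an integer-valued function on the vertices of $Z$. The \emph{height} of a cell is the maximum of $h$ on its vertices. The height of a chain or null-homotopy is the largest height of its cells. The cells of height at most $a$ form the subcomplex $Z_{\le a}$.

On a cube complex, $h$ is a \emph{discrete Morse function} if it extends affinely over cubes and changes by one along each edge. A $k$-cube of height $m$ then has a unique top vertex $v$. It has $k$ \emph{upper} facets, which contain $v$, and $k$ \emph{lower} facets, which have height $m-1$. An edge is \emph{descending} at its top vertex.

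We use the following standard facts about a \CAT{} cube complex $X$; see~\cite{Sa}. Distinct edges at a vertex are dual to distinct hyperplanes. The carrier of a hyperplane $e$ is a product $X_e\times[0,1]$, where $X_e=X_e\times\{0\}$ is a convex subcomplex. In particular, $X_e$ meets each cube in a face or not at all. We take $X_e$ to be the higher side of the carrier. Thus $v\in X_e$ exactly when $e$ is dual to a descending edge at $v$.

\begin{defn}\label{def:overlap}
Let $a_0\ge0$ and let $(\eta_m)_{m>a_0}$ be positive numbers. We say that $X$ has \emph{overlap rate} $(\eta_m)$ above height $a_0$ if the following holds. Each vertex $v$ with $h(v)\ge a_0$ has a finite non-empty set $\cH(v)$ of hyperplanes dual to descending edges at $v$, and
\[
|\cH(v)\mathbin\triangle\cH(v')|\le\eta_m\,|\cH(v)\cup\cH(v')|
\]
whenever $v,v'$ are adjacent and $h(v)=h(v')+1=m>a_0$.
\end{defn}

The large overlap condition of~\cite{W} is this inequality with $\eta_m=\delta/m$. \emph{Strong uniform density} requires, for the same sets, positive integers $b_m,s_m$ with $b_m/s_m\to0$ and the following property. If $h(v)=m$, then $|\cH(v)|\ge s_m$, and each descending edge at $v$ equals or spans a square with all but at most $b_m$ of the edges at $v$ dual to $\cH(v)$.

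\subsection{Fillings in the ambient complex}

The first part of the next lemma is stated in~\cite{W}, with a proof sketch based on work of Dotterrer~\cite{Do} and Wright~\cite{Wr}. We supply the details. The second part is anticipated in a remark in~\cite{W}, and follows from the usual filling radius argument~\cite{Gr}.

\begin{lem}\label{lem:ambient}
For each $k\ge2$ there is $C_k$ such that the following hold in every \CAT{} cube complex $X$ with a discrete Morse function.
\begin{enumerate}
\item Every $(k-1)$-cycle $z$ has a filling of norm at most $C_k\norm z^{k/(k-1)}$.
\item If $z$ lies in $X_{\le a}$, a filling of least norm has height at most $a+C_k\norm z^{1/(k-1)}$.
\item A closed edge path of length $n$ in $X_{\le a}$ has a null-homotopy of area at most $n^2$ and height at most $a+n$.
\end{enumerate}
\end{lem}

\begin{proof}
Ad (1). Put $p=k/(k-1)$. By concavity, $(1+x)^p-1-x^p\ge(2^p-2)x$ on $[0,1]$. Hence there is $\rho>0$ with
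\begin{equation}\label{eq:rho}
\rho x+((1+\rho)x)^p+(1+\rho x)^p\le(1+x)^p\qquad(0\le x\le1).
\end{equation}
First let $X=[0,1]^N$. We use induction on $k$ and then on $N$. Write
\[
z=z_0\times\{0\}+z_1\times\{1\}+y\times[0,1],
\]
where the summands have norms $n_0,n_1,s$ with sum $n$. By symmetry, assume $n_0\le n_1$.

Suppose that the cycle $y$ has a filling $u$ with $\norm u\le\rho n_0$. Subtracting $\pm\partial(u\times[0,1])$ from $z$ leaves two cycles in opposite facets, of norms at most $(1+\rho)n_0$ and $n_1+\rho n_0$. Then \eqref{eq:rho} completes the inductive step, provided $C_k\ge1$.

Otherwise $s\ge\theta n_0^{2-p}$ for some $\theta>0$ depending only on $k$. For $k\ge3$ this follows from the case $k-1$, and for $k=2$ from $y\ne0$. Subtracting $\pm\partial(z_0\times[0,1])$ leaves a cycle of norm at most $n-s$ in a facet. Since $n^p-(n-s)^p\ge sn^{p-1}\ge\theta n_0$, the step is complete provided $C_k\ge1/\theta$.

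In general, $z$ lies in a finite convex subcomplex $K$. Its hyperplanes embed $K$ in some $[0,1]^N$ as the full subcomplex on the vertices which avoid certain forbidden values in pairs of coordinates. For each forbidden value, fold the corresponding square factor along a diagonal, sending the forbidden corner to the opposite one. The induced chain map sends each cube to a signed cube or to zero, and fixes $K$. Whenever a fold moves a vertex, the sum of its distances to the vertices of $K$ decreases. Cycling through the folds sufficiently often therefore gives a chain retraction onto $K$ which does not increase norms. Apply it to a filling in $[0,1]^N$.

Ad (2). Let $b$ be a filling of least norm. For $t>a$, let $b_t$ be its part of height at least $t$, and put $V(t)=\norm{b_t}$. The cycle $\partial b_t=z-\partial(b-b_t)$ has height less than $t$, so it consists of lower facets of cubes of height $t$. Minimality and (1) give
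\[
V(t)\le C_k\bigl(k(V(t)-V(t+1))\bigr)^{k/(k-1)}.
\]
So, while $V(t)>0$, the difference $V(t)^{1/k}-V(t+1)^{1/k}$ is at least a positive constant depending only on $k$. This proves (2) after enlarging $C_k$.

Ad (3). In a disc diagram of least area, the dual curves are $n/2$ embedded arcs which pairwise cross at most once~\cite{Sa}. The diagram therefore has area at most $n^2$, and its vertices are within distance $n$ of the boundary.
\end{proof}

\section{Weighted Morse pushing}\label{sec:pushing}

\subsection{Slides and fillings of least weight}

Let $Z$ be a complex with an integer-valued function $h$ on its vertices. Fix an integer $a$ and non-decreasing \emph{weights} $(w_m)_{m\in\mathbb Z}$ with $w_m=1$ for $m\le a$. A cell of height $m$ has weight $w_m$. The weight of a chain or null-homotopy is the sum of the weights of its cells, counted with absolute multiplicity.

\begin{defn}
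A \emph{slide} $e$ consists of the following data:
\begin{enumerate}
\item a subcomplex of $Z$ of the form $Z_e\times[0,1]$, with $h(v,1)=h(v,0)-1$ for all vertices $v$ of $Z_e$;
\item a set of cells of $Z_e=Z_e\times\{0\}$, all of height greater than $a$, called \emph{$e$-active}.
\end{enumerate}
All other cells of $Z$ are \emph{inactive}. For a cell $Q$ of $Z_e$, put $Q/e=Q\times\{1\}$, and let $P_eQ=Q\times[0,1]$ be the \emph{prism} over $Q$.

The \emph{replacement list} of an active cell $Q$ consists of $Q/e$ and the prisms over its inactive facets. That of an inactive cell $Q$ consists of $Q$ and the prisms over its active facets. Let $\Delta_e(Q)$ be the total weight of this list minus the weight of $Q$.
\end{defn}

A prism has the same height as its base. Hence no cell in the list is higher than $Q$.

\begin{lem}\label{lem:minimum}
Let $k\ge1$, and let a family of slides be given. Suppose that, for every $k$-cell $Q$ of height greater than $a$, only finitely many $\Delta_e(Q)$ are non-zero and
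\begin{equation}\label{eq:drift}
\sum_e\Delta_e(Q)<0.
\end{equation}
If a $(k-1)$-cycle in $Z_{\le a}$ has a filling in $Z$ of weight $W$, then it has a filling in $Z_{\le a}$ of norm at most $W$. For $k=2$, the same holds for closed edge paths, null-homotopies and area.
\end{lem}

\begin{proof}
Orient the prisms so that $\partial P_eQ+P_e\partial Q=Q-Q/e$. Put $D_eQ=P_eQ$ for active $Q$ and $D_eQ=0$ otherwise. Consider the chain map
\[
\Phi_e=\id-\partial D_e-D_e\partial .
\]
If $Q$ is active, then $\Phi_eQ=Q/e+(P_e-D_e)\partial Q$. Otherwise $\Phi_eQ=Q-D_e\partial Q$. So $\Phi_eQ$ is a signed sum of the replacement list of $Q$. In particular, $\Phi_e$ fixes the chains of $Z_{\le a}$ and does not increase heights.

Let $H$ be the height of the given filling. Among the fillings of height at most $H$, choose one, $b=\sum b_QQ$, of least weight. It exists because only finitely many different weights occur. Suppose that $b$ does not lie in $Z_{\le a}$. Then \eqref{eq:drift} gives $\sum_e\sum_Q|b_Q|\Delta_e(Q)<0$, so the inner sum is negative for some $e$. Hence $\Phi_eb$ is a filling of smaller weight, a contradiction.

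Now let $k=2$. Let $\Psi_e$ be the substitution on edge paths which replaces every active edge by the other three sides of its prism. It fixes vertices and paths in $Z_{\le a}$, and respects free reduction.

For an inactive $2$-cell $Q$, the path $\Psi_e(\partial Q)$ differs from $\partial Q$ by the prisms over its active edges. For an active $Q$, replacing \emph{all} its edges gives a conjugate of $\partial(Q/e)$, and $\Psi_e(\partial Q)$ differs from this by the prisms over its inactive edges. In both cases, $\Psi_e(\partial Q)$ has a null-homotopy whose cells form the replacement list.

The minimality argument now gives a null-homotopy of area at most $W$ whose $2$-cells lie in $Z_{\le a}$. The associated van Kampen diagram maps into $Z_{\le a}$, since each of its edges lies on a $2$-cell or on the boundary path.
\end{proof}

\subsection{Sliding across hyperplanes}

Let $X$ have overlap rate $(\eta_m)$ above $a_0$, and let $a\ge a_0$. Each hyperplane $e$ defines a slide on its carrier. We declare a cube $Q$ with top vertex $v$ to be $e$-active if
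\[
Q\subseteq X_e,\qquad h(v)>a,\qquad e\in\cH(v).
\]

\begin{prop}\label{prop:cubical}
Let $k\ge1$, and suppose that $\eta_m\le1/(4k+2)$ for $m>a$. Then these slides satisfy the hypotheses of Lemma~\ref{lem:minimum} for the weights
\[
w_m=(2k+2)\exp\Bigl(\sum_{j=a+1}^m\bigl(k\eta_j+k(4k+2)\eta_j^2\bigr)\Bigr)\qquad(m>a).
\]
\end{prop}

\begin{proof}
Let $Q$ be a $k$-cube of height $m>a$ with top vertex $v$. Let $v_1,\dots,v_k$ be the neighbours of $v$ in $Q$; these are the top vertices of its lower facets. Put
\[
A=\cH(v),\qquad n_e=|\{i\mid e\in A\mathbin\triangle\cH(v_i)\}|,\qquad\theta=\frac{k\eta_m}{1-\eta_m}<\frac14 .
\]
Since $|A\cup B|\le|A|+|A\mathbin\triangle B|$, the overlap inequality gives
\begin{equation}\label{eq:ne}
\sum_en_e\le\theta|A|.
\end{equation}
We distinguish three kinds of hyperplanes.

(i) Suppose $e\notin A$. Then $Q$ and its upper facets are inactive, and at most $n_e$ lower facets are active. So $0\le\Delta_e(Q)\le n_ew_{m-1}$. If $m=a+1$, then $\Delta_e(Q)=0$.

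(ii) Suppose $e\in A$ and $Q\subseteq X_e$. Then $Q$ and its upper facets are active. If $m>a+1$, exactly $n_e$ lower facets are inactive, so
\[
\Delta_e(Q)=-(w_m-w_{m-1})+n_ew_{m-1}.
\]
If $m=a+1$, all lower facets are inactive, and $\Delta_e(Q)=k+1-w_m$.

(iii) Suppose $e\in A$ and $Q\not\subseteq X_e$. Then $Q\cap X_e$ is a proper face containing $v$. It misses some $v_i$, so $n_e\ge1$. It contains at most one facet, so
\[
\Delta_e(Q)\le w_m\le-(w_m-w_{m-1})+n_e(2w_m-w_{m-1}).
\]

In particular, only finitely many $\Delta_e(Q)$ are non-zero. For $m>a+1$, summing and using \eqref{eq:ne} gives
\begin{align*}
\frac1{|A|}\sum_e\Delta_e(Q)&\le-(w_m-w_{m-1})+\theta(2w_m-w_{m-1})\\
&=(1-\theta)w_{m-1}-(1-2\theta)w_m .
\end{align*}
This is negative, because $(2k+1)\eta_m\le\frac12$ implies
\[
\frac{1-\theta}{1-2\theta}=1+\frac{k\eta_m}{1-(2k+1)\eta_m}\le1+k\eta_m+k(4k+2)\eta_m^2<\frac{w_m}{w_{m-1}} .
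\]
For $m=a+1$, at most $\theta|A|$ hyperplanes are of kind (iii). Hence
\[
\frac1{|A|}\sum_e\Delta_e(Q)\le(1-\theta)(k+1-w_m)+\theta w_m\le k+1-\frac{w_m}2<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Proposition~\ref{prop:cubical} applies in all degrees from $1$ to $k$, and $X$ is contractible. By Lemma~\ref{lem:minimum}, $X_{\le a}$ is connected, simply connected and $(k-1)$-acyclic. It is therefore $(k-1)$-connected.

By Lemma~\ref{lem:ambient}, a $(k-1)$-cycle of norm at most $n$ in $X_{\le a}$ has a filling of norm at most $C_kR^k$ and height at most $H=\lfloor a+C_kR\rfloor$. Its weight is at most $C_kR^kw_H$, so Lemma~\ref{lem:minimum} gives the stated bound. For closed edge paths, use Lemma~\ref{lem:ambient}(3) instead. Finally, if $\eta_m=\delta/m$, then $w_H=O(H^{k\delta})$.
\end{proof}

\section{Sublevel sets with large fillings}\label{sec:examples}

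We first construct finite complexes whose sublevel sets are strongly distorted. Taking products then turns this distortion into large fillings.

\subsection{Layered networks}

Fix $D$ such that, for every $N$, there is a $D$-regular multigraph $\Gamma_N$ on $\{1,\dots,N\}$ whose adjacency operator has norm at most $D/32$ on functions of mean zero. Such graphs are obtained from bounded-degree expanders by adding loops and taking a fixed power; see~\cite{HLW}. Put $\delta_0=32(2D+1)$.

Let $(\eta_m)$ be as in Theorem~\ref{thm:lower}. Define
\[
g(0)=0,\qquad g(m)=\min\{m,\,1+\delta_0/\eta_m\}.
\]
The function $g$ is non-decreasing and unbounded. It is subadditive, since $g(m)/m$ is non-increasing. Moreover, $g(m)\ge\delta_0/\eta_m$ for large $m$. Define recursively
\[
N_1=1,\qquad M_i=N_1+\dots+N_i,\qquad N_{i+1}=\lceil g(M_i)\rceil .
\]
Then $M_{i+1}\le2M_i$, so $N_i\le N_{i+1}\le2N_i$. Also $N_i\to\infty$.

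\emph{Layer} $i$ is a copy of $\{1,\dots,N_i\}$, whose elements we call \emph{gates}. The \emph{inputs} of a gate $x$ in layer $i$ are its $D$ neighbours in $\Gamma_{N_{i+1}}$, regarded as gates of layer $i+1$ and counted with multiplicity. Each gate is an input of at most $D$ gates.

Let $U$ be a subset of layer $i+1$, of density $u=|U|/N_{i+1}$. Let $p_x(U)$ be the proportion of inputs of $x$ lying in $U$. The spectral bound gives $\sum_x(p_x(U)-u)^2\le|U|/32^2$. Hence, for $s>0$,
\begin{equation}\label{eq:sampler}
\bigl|\{x\text{ in layer }i\mid |p_x(U)-u|\ge s\}\bigr|\le\frac{|U|}{(32s)^2}.
\end{equation}

\begin{defn}
Fix $L\ge1$ and consider the layers $1,\dots,L$. We define \emph{events} by downward induction. At a gate $x$ of layer $L$ there are two events, $(x,0)$ and $(x,1)$. An event at a gate $x$ of a lower layer is a pair $(x,S)$. Here $S$ is a set of events at distinct inputs of $x$, and these gates account for at least $7/8$ of the inputs. The members of $S$ are the \emph{prerequisites} of $(x,S)$.

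A \emph{state} is a set of events which contains at most one event at each gate and is closed under taking prerequisites. A gate is \emph{occupied} in a state if it carries an event, and \emph{vacant} otherwise. Let $Y_L$ be the full subcomplex of the cube $[0,1]^{\{\text{events}\}}$ spanned by the states. The height of a state is its number of vacant gates.
\end{defn}

Discard the events lying in no state. Order the others by the prerequisite relation, and call two of them inconsistent if no state contains both. The states are exactly the consistent order ideals. By~\cite{BC,AOS}, $Y_L$ is a \CAT{} cube complex whose hyperplanes correspond to these events. The height is a discrete Morse function with values in $[0,M_L]$.

Call a vacant gate \emph{ready} if it lies in layer $L$ or at least $7/8$ of its inputs are occupied. For a state $v$, let $\cH(v)$ contain one event for each ready gate $x$. In layer $L$ we take $(x,0)$. In lower layers we take $(x,S)$, where $S$ consists of all events of $v$ at inputs of $x$.

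\begin{lem}\label{lem:ready}
If $v,v'$ are adjacent states, then $|\cH(v)\mathbin\triangle\cH(v')|\le2D+1$. If $v$ has height $t$, then $|\cH(v)|\ge g(t)/32$.
\end{lem}

\begin{proof}
Occupying a gate removes its selected event. The only other changes occur at the at most $D$ gates of which it is an input. This proves the first claim.

Let $U_i$ be the set of vacant gates in layer $i$. Let $j$ be the largest index for which $U_j$ has density greater than $1/16$, or $j=1$ if there is none. Put $s=\sum_{i\ge j}|U_i|$.

For $j\le i<L$, a vacant gate $x$ of layer $i$ which is not ready has $p_x(U_{i+1})>1/8$. By \eqref{eq:sampler}, there are at most $|U_{i+1}|/4$ such gates. Summing gives $|\cH(v)|\ge3s/4$.

If $j=1$, then $s=t\ge g(t)$. Otherwise $t\le s+M_{j-1}$, so $g(t)\le s+N_j\le17s$. In both cases $3s/4\ge g(t)/32$.
\end{proof}

For $\epsilon\in\{0,1\}$, choose a state $y_L^\epsilon$ of height zero in which every gate $x$ of layer $L$ carries $(x,\epsilon)$. Both states are joined to the empty state by paths of length $M_L$.

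\begin{lem}\label{lem:distortion}
Let $a\ge1$, choose $i_0$ with $N_{i_0}\ge3a$, and let $L\ge i_0$. Every edge path from $y_L^0$ to $y_L^1$ in $(Y_L)_{\le a}$ has length at least $2^{L-i_0}-1$.
\end{lem}

\begin{proof}
For an interval $I$ of consecutive vertices of the path, let $R_i(I)$ be the set of gates of layer $i$ which are vacant at some vertex of $I$. Call $I$ \emph{$i$-busy} if $|R_i(I)|\ge N_i/4$. The whole path is $L$-busy, because every gate of layer $L$ changes its event. It suffices to show that, for $i\ge i_0$, each $(i+1)$-busy interval $I$ contains two disjoint $i$-busy intervals.

A gate $x$ of layer $i$ outside $R_i(I)$ carries the same event throughout $I$. Its prerequisites are then present throughout $I$, so $p_x(R_{i+1}(I))\le1/8$. By \eqref{eq:sampler} with $s=1/8$, there are at most $N_{i+1}/16\le N_i/8$ such gates. Thus $|R_i(I)|\ge7N_i/8$.

Let $I'$ be the shortest $i$-busy initial segment of $I$. Each vertex has at most $a$ vacant gates, so $|R_i(I')|\le N_i/4+a$. Consequently
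\[
|R_i(I\setminus I')|\ge5N_i/8-a\ge N_i/4.\qedhere
\]
\end{proof}

\subsection{From distortion to fillings}

Join the complexes $Y_L$ in a chain by identifying $y_L^1$ with $y_{L+1}^0$. At each $y_L^0$, attach a ray whose vertices have heights $0,-1,-2,\dots$. Call the result $Y$. On the product $Y^k$, take the sum of the heights. Finally, let $X$ be obtained by joining $Y^2,Y^3,\dots$ in a chain along distinct vertices of height zero. This is a locally finite \CAT{} cube complex with a discrete Morse function.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $v\in Y^k$ have height $m\ge1$. Let $\cH(v)$ be the disjoint union of the sets selected at its coordinates of positive height. The heights of these coordinates sum to at least $m$. By Lemma~\ref{lem:ready} and subadditivity, $|\cH(v)|\ge g(m)/32$. Along an edge, $\cH$ changes in at most $2D+1$ elements. The overlap ratio is therefore at most $\delta_0/g(m)$, which is at most $\eta_m$ for large $m$.

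A descending edge $vv'$ spans a square with every edge at $v$ dual to a member of $\cH(v)\cap\cH(v')$. So strong uniform density holds with $b_m=2D+1$ and $s_m=\lceil g(m)/32\rceil$.

Fix $k\ge2$, a large $a$, and $L>i_0$. Let $\gamma$ be the following path in $Y$. It starts at height $-kM_L$ on the ray at $y_L^0$ and ascends to the empty state of $Y_L$. It then descends through $y_L^1$ to height $-kM_L$ on the ray there. Its length is $(2k+2)M_L$. Put
\[
z=\partial(\gamma\times\dots\times\gamma)\in C_{k-1}(Y^k).
\]
On each cell of $z$, one coordinate has height $-kM_L$ and the others have height at most $M_L$. Hence $z$ lies in $X_{\le0}$, and
\begin{equation}\label{eq:size}
\norm z\le2k\bigl((2k+2)M_L\bigr)^{k-1}.
\end{equation}

We bound its fillings from below using a product of cocycles; compare~\cite{Y}. Put $\Lambda=2^{L-i_0}-1$. On the vertices of $(Y_L)_{\le a}$, let $\varphi$ be the minimum of $\Lambda$ and the distance from $y_L^0$ within $(Y_L)_{\le a}$. On the other vertices of $Y_L$, put $\varphi=0$. By Lemma~\ref{lem:distortion}, $\varphi(y_L^1)=\Lambda$. Extend $\varphi$ constantly over the two parts of $Y$ attached to $Y_L$.

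Let $\omega=d\varphi\times\dots\times d\varphi$ be the cross product cocycle on $Y^k$. A $k$-cube on which $\omega$ is non-zero is a product of $k$ edges of $Y_L$. These have positive heights, so if the cube has height at most $a$, then all of them lie in $(Y_L)_{\le a}$. Thus $|\omega|\le1$ on the cubes of $(Y^k)_{\le a}$.

Let $b$ fill $z$ in $X_{\le a}$. After collapsing the other pieces of $X$ to their attaching vertices, we may assume that $b$ lies in $(Y^k)_{\le a}$. As $Y^k$ is contractible,
\begin{equation}\label{eq:calibration}
\norm b\ge|\omega(b)|=|\omega(\gamma\times\dots\times\gamma)|=\Lambda^k .
\end{equation}

It remains to estimate $L$. Put $S(R)=\sum_{m\le R}\eta_m$. For large $i$,
\[
S(M_{i+1})-S(M_i)\le N_{i+1}\eta_{M_i}\le\delta_0+2\eta_{M_i}\le\delta_0+1 .
\]
So $M_L\le R<M_{L+1}$ implies $S(R)\le(\delta_0+1)L+O(1)$. Let $c=\log2/(\delta_0+1)$. By \eqref{eq:size} and \eqref{eq:calibration}, there is $\varepsilon>0$ such that
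\[
\FV^k_{X_{\le a}}\bigl(2k(2k+2)^{k-1}R^{k-1}\bigr)\ge\varepsilon\exp(ckS(R))
\]
for all large $R$. This is the required bound. If $m\eta_m\to\infty$, then $S(R)/\log R\to\infty$, so the bound is superpolynomial.
\end{proof}

\section{Application to Higman--Thompson groups}\label{sec:HT}

Let $d\ge2$ and $r\ge1$. We use the following facts, collected in~\cite[Section~5]{W}. Each of $F_{d,r}$, $T_{d,r}$ and $V_{d,r}$ acts properly and cocompactly on the sublevel sets of its Stein--Farley complex, which is a \CAT{} cube complex. A vertex of height $m$ has $q=r+(d-1)m$ feet. Its descending edges correspond, respectively, to intervals of $d$ feet, cyclic intervals of $d$ feet, or ordered $d$-tuples of distinct feet. Two of them span a square exactly when they involve disjoint sets of feet.

\begin{cor}\label{cor:HT}
For every $k\ge2$, one has $\FV^k_\Gamma(n)\preccurlyeq n^{\alpha k/(k-1)}$. Here $\alpha=6$ for $\Gamma=F_{d,r}$ or $T_{d,r}$, and $\alpha=1+d(d+1)/(d-1)$ for $\Gamma=V_{d,r}$.
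\end{cor}

\begin{proof}
Select all descending edges, and move down an edge from a vertex of large height $m$. In the first two cases, at most $2d-1$ hyperplanes are lost and at most $d$ are gained, out of at least $(d-1)(m-1)$. So we may take $\eta_m=5/(m-1)$.

In the third case, put $B=(q-1)\cdots(q-d+1)$. There are $qB$ hyperplanes. At most $d^2B$ are lost and at most $dB$ are gained. So we may take $\eta_m=d(d+1)/((d-1)m)$. Now apply Theorem~\ref{thm:upper}.
\end{proof}

For $k=2$, better bounds are known for Thompson's groups; see~\cite{Lo} and the references in~\cite{W}.

\section{Application to R\"over--Nekrashevych groups}\label{sec:RN}

Let $\cC=\{1,\dots,d\}^{\mathbb N}$. For a finite word $u$, let $c_u\colon\cC\to\cC$ prepend $u$. Its image is a \emph{cone}. The \emph{sections} $g|_u$ of a tree automorphism $g$ are defined by $gc_u=c_{g(u)}\,g|_u$. A group $G$ of tree automorphisms is \emph{self-similar} if it is closed under sections. It is \emph{contracting} if some finite set $\cN\subseteq G$ contains all sufficiently deep sections of each element. The smallest such set is the \emph{nucleus}. It contains $1$ and is closed under inverses and sections~\cite{N1}.

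A \emph{chart} is an injective map $f\colon\cC\to\cC$ with the following property. There is a partition of $\cC$ into finitely many cones $c_x(\cC)$, for each of which $fc_x=c_ug$ with a word $u$ and a \emph{label} $g\in G$. The group $V_d(G)$ consists of the bijective charts.

Let $G$ be contracting with nucleus $\cN$. Replacing $G$ by $\langle\cN\rangle$ does not change the charts, so we assume that $\cN$ generates $G$. Choose $\ell\ge1$ such that the sections of elements of $\cN^2$ at depth $\ell$ lie in $\cN$. Each $\cN^j$ is closed under sections, and by induction
\begin{equation}\label{eq:contract}
g\in\cN^{2^j},\ |u|\ge j\ell\quad\Longrightarrow\quad g|_u\in\cN .
\end{equation}

\subsection{A complex with a proper action}

The \emph{children} of a chart $f$ are $fc_1,\dots,fc_d$. Every ordered $d$-tuple of charts with disjoint images is the tuple of children of a unique chart. A \emph{frame} is a finite set of charts whose images partition $\cC$. It has $1+(d-1)m$ members for an integer $m\ge0$, which is its height.

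A \emph{foot} is a set $\tau=fG$, where $f$ is a chart. Its members have a common image. Let $K_\tau$ be the flag complex on $\tau$ in which distinct charts $f'$ and $f'g$ are adjacent when $g\in\cN$. The children of the members of $\tau$ lie in $d$ feet $\tau_1,\dots,\tau_d$, called the children of $\tau$. Taking the child in $\tau_i$ defines a map $s_i\colon K_\tau\to K_{\tau_i}$. It is simplicial because $\cN$ is closed under sections.

\begin{defn}
A \emph{factor at $\tau$} is either a simplex $\sigma$ of $K_\tau$ or a \emph{splitting cell}, that is, a join
\[
\sigma*(\rho_1\times\dots\times\rho_d).
\]
Here $\sigma$ and $\rho_i$ are non-empty simplices of $K_\tau$ and $K_{\tau_i}$, and each $s_i(\sigma)\cup\rho_i$ is required to be a simplex.

The cells of the complex $Z$ are the unordered products of factors at finitely many feet whose images partition $\cC$. A factor of dimension zero is an \emph{idle chart} of the cell.
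\end{defn}

A face of a splitting cell is a factor at $\tau$ or a product of simplices at its children. So faces of cells are again cells, and we glue accordingly. The vertices of $Z$ are the frames.

The complex $Z$ is locally finite, since $\cN$ is finite and a chart is determined by its ordered children. It is connected: split the charts of a frame until they have the form $c_ug$, remove the labels using $G=\langle\cN\rangle$, and merge to reach $\{\id\}$. The group $V_d(G)$ acts on $Z$ by post-composition. The frames of a given height form one orbit, with finite stabilisers. Hence the action on each $Z_{\le a}$ is proper and cocompact.

\subsection{Ambient fillings}

\begin{prop}\label{prop:RNambient}
Fix $a\ge0$ and $j\ge1$. Every $j$-cycle of norm $n$ in $Z_{\le a}$ has a filling in $Z$ whose norm and height are bounded by a fixed polynomial in $n$. The same holds for the area and height of null-homotopies of closed edge paths of length $n$.
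\end{prop}

\begin{proof}
It suffices to treat a cycle $z$ with connected support. It has $O(n)$ vertices. After a translation, they lie within distance $R=O(n)$ of $\{\id\}$, where $R\ge1$.

\emph{Step 1: a common subdivision.}
Consider a description of the charts of a frame by pieces $fc_x=c_ug$. Crossing an edge creates at most $d-1$ new pieces, and increases the $\cN$-length of each label by at most one. So each vertex of $z$ has a description with at most $dR$ pieces and labels in $\cN^R$.

The images of these pieces give one partition of $\cC$ into cones for each vertex. Their common refinement has $O(n^2)$ cones. Subdivide each of these by a further $\ell\lceil\log_2(2R)\rceil$ levels, and call the resulting partition $P$. Its size $p$ is polynomially bounded in $n$.

Let $\cF$ consist of the charts in the vertices of $z$, together with their iterated children down to those whose image is a cone of $P$. Then $|\cF|=O(np)$. Two members of $\cF$ whose image is the same cone of the common refinement differ by an element of $\cN^{2R}$. By \eqref{eq:contract}, the members of $\cF$ whose image is a given cone of $P$ therefore span a simplex. The product of these $p$ simplices is a cell $\Sigma$ of $Z$. We shall move $z$ into $\Sigma$, using only charts from $\cF$. All cells used then have height at most $p$.

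\emph{Step 2: splitting one foot.}
Fix a foot $\tau$ and order its members. For a factor $c$ at $\tau$, put $T(c)=\prod_i(s_i(\sigma)\cup\rho_i)$, where the $\rho_i$ are empty if $c=\sigma$. We define a chain map $r_\tau$ and a homotopy $H_\tau$ from the identity to $r_\tau$.

On products of simplices at the children of $\tau$, let $r_\tau=\id$ and $H_\tau=0$. On $K_\tau$, let $r_\tau$ be the $d$-fold Alexander--Whitney diagonal followed by $s_1\otimes\dots\otimes s_d$. It sends an $i$-simplex to a signed sum with at most one cell for each decomposition $i=i_1+\dots+i_d$. That cell is a product of simplices of dimensions $i_1,\dots,i_d$.

The remaining values are defined by induction on dimension. For a splitting cell $c$, let $r_\tau c$ be a least filling of $r_\tau\partial c$ in $T(c)$. For any factor $c$ at $\tau$, let $H_\tau c$ be a least filling of $c-r_\tau c-H_\tau\partial c$ in $\sigma*T(c)$. These carriers are cells, and they respect passage to faces. They have finitely many combinatorial types, since simplices have at most $|\cN|$ vertices. So $\norm{r_\tau c}$ and $\norm{H_\tau c}$ are bounded by a constant $B\ge1$ independent of $\tau$ and $c$.

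Let $Z^\tau$ be the subcomplex of cells having no splitting factor at a foot of which $\tau$ is a child. In $Z^\tau$, a cell without a factor at $\tau$ has no face with such a factor. We may therefore extend $r_\tau$ and $H_\tau$ to $Z^\tau$ by applying them to the factor at $\tau$. On cells with no such factor, they are the identity and zero.

\emph{Step 3: iteration.}
For a foot $\tau$ meeting $\cF$, let $p_\tau$ be the number of cones of $P$ in its image. Apply $r_\tau$ to $z$ for all such feet with $p_\tau>1$, in order of decreasing $p_\tau$. Once a foot has been treated, it never carries a factor again. So the current cycle always lies in the required subcomplex $Z^\tau$, and the final cycle lies in $\Sigma$.

To control norms, give an $i$-simplex at $\tau$ the \emph{mass} $p_\tau^i$, and an $i$-dimensional splitting cell at $\tau$ the mass $Bp_\tau^i$. The mass of a cell is the product of the masses of its factors. The maps $r_\tau$ do not increase total mass. For splitting cells, this follows from the choice of $B$. For simplices, it follows from
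\[
\sum_{i_1+\dots+i_d=i}p_{\tau_1}^{i_1}\cdots p_{\tau_d}^{i_d}\le(p_{\tau_1}+\dots+p_{\tau_d})^i=p_\tau^i .
\]
So every intermediate cycle has norm at most $(Bp)^jn$. The $O(np)$ homotopies have total norm $O(n^2p^{j+1})$. Finally, coning off the $p$ factors of $\Sigma$ one at a time fills any $j$-cycle in $\Sigma$ with at most $p$ times its norm.

\emph{Step 4: loops.}
For a closed edge path, use the same feet in the same order. At the step for $\tau$, move each vertex containing a chart $f\in\tau$ along the edge which replaces $f$ by its children. An edge with an idle chart in $\tau$ moves across a square. An edge whose one-dimensional factor $c$ is at $\tau$ is replaced by a path in $T(c)$ with at most one edge for each child. This costs bounded area in $\sigma*T(c)$.

Mass again does not increase, so all intermediate paths have length $O(np)$. The final path lies in $\Sigma$. Sort its edges by factor using squares, and contract each part in its simplex. The total area is $O(n^2p^2)$.
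\end{proof}

\subsection{Pushing by merges}

Each chart $e$ defines a slide. Let $Z_e$ consist of the cells in which all $d$ children of $e$ are idle. The prism over such a cell replaces these $d$ factors by the edge $e*(ec_1\times\dots\times ec_d)$. All cells of $Z_e$ of height greater than $a$ are active.

\begin{prop}\label{prop:RNpush}
For each $k\ge1$ there is $q$ such that, for all sufficiently large $a$, these slides satisfy the hypotheses of Lemma~\ref{lem:minimum} with $w_m=m^q$ for $m>a$.
\end{prop}

\begin{proof}
Let $Q$ be a $k$-cell of height $m>a$. The positive constants $\beta_i$ below depend only on $d$ and $k$. The cell $Q$ has at most $\beta_0$ facets, each of height $m$ or $m-1$. It has at least $1+(d-1)m-dk$ idle charts. So, for large $a$, it is $e$-active for at least $\beta_1m^d$ charts $e$, and for only finitely many.

Passing to a facet creates at most $d$ new idle charts. Hence there are at most $\beta_2m^{d-1}$ pairs $(F,e)$ in which $F$ is an $e$-active facet of $Q$ and $Q$ is inactive. Each pair contributes at most $w_m$ to $\sum_e\Delta_e(Q)$.

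Suppose that $Q$ is $e$-active. If $m>a+1$, all its facets are active, and $\Delta_e(Q)=w_{m-1}-w_m$. If $m=a+1$, then $\Delta_e(Q)\le1+\beta_0-w_m$. For fixed $q\ge1$ and large $a$, both quantities are at most $-qw_m/(2m)$. Therefore
\[
\sum_e\Delta_e(Q)\le\Bigl(\beta_2-\frac{\beta_1q}2\Bigr)m^{d-1}w_m ,
\]
which is negative for $q>2\beta_2/\beta_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RN}]
Fix $k\ge2$. Choose $a$ so that Proposition~\ref{prop:RNpush} applies in degrees $1,\dots,k$. Since $Z$ is connected, Lemma~\ref{lem:minimum} shows that $Z_{\le a}$ is connected.

The fillings and null-homotopies of Proposition~\ref{prop:RNambient} have polynomial size and height, and hence polynomial weight. By Lemma~\ref{lem:minimum}, $Z_{\le a}$ is simply connected and $(k-1)$-acyclic, and both $\Dehn_{Z_{\le a}}$ and $\FV^k_{Z_{\le a}}$ are polynomial. The group $V_d(G)$ acts properly and cocompactly on this $(k-1)$-connected complex. As $k$ was arbitrary, the theorem follows.
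\end{proof}

\end{document}
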